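\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremM}{Theorem M}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\tht}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hobs}{H^{\mathrm{obs}}_{A,\theta}}
\newcommand{\Hctr}{H^{\mathrm{ctr}}_{A,\theta}}

\begin{document}

\title[Models of sectorial operators by division with remainder]
{Nagy--Foia\c{s} type models of sectorial operators by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

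\begin{abstract}
Gal\'e, Miana and Yakubovich showed that every one-to-one sectorial operator
on a Hilbert space, equipped with its square function norm, has a model of
Nagy--Foia\c{s} type with an explicit characteristic function. In the
original norm such a model exists exactly when the $H^\infty$-calculus is
bounded. We give a short proof of these results. Functions in the
Hardy--Smirnov class of a sector are divided by
$(\sqrt A-\sqrt z)(\sqrt A+\sqrt z)^{-1}$, and the remainders are computed.
The argument also gives a formula for the inverse of the control map.

\medskip
\noindent{\bf M.S.C. (2020):} Primary: 47A45; Secondary: 47A60, 30H10.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space and $L(H)$ is the
algebra of bounded operators on it. For $0<\om<\pi$, write $S_\om$ for the
closed sector $\{|\arg z|\le\om\}\cup\{0\}$ and $S_\om^\circ$ for its
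interior. We fix a one-to-one operator $A$ on $H$ which is \emph{sectorial of
type} $\om$. That is, $A$ is closed, $\sigma(A)\subset S_\om$, and
\begin{equation}\label{sect}
\|(z-A)^{-1}\|\le C_\mu/|z|,\qquad z\notin S_\mu,\quad \om<\mu<\pi .
\end{equation}
Such an operator has dense domain and dense range. Powers and logarithms of
$z$ are principal branches.

For $\om<\mu<\pi$, the class $\Psi(S_\mu^\circ)$ consists of the holomorphic
functions on $S_\mu^\circ$ dominated by $C\min(|z|^s,|z|^{-s})$ for some
$C,s>0$. The formula
\begin{equation}\label{DR}
\psi(A)=\frac1{2\pi i}\int_{\partial S_{\mu'}}\psi(w)(w-A)^{-1}\,dw,
\qquad \om<\mu'<\mu,
\end{equation}
defines a homomorphism from $\Psi(S_\mu^\circ)$ to $L(H)$. Here and below the
boundary of a sector $S_{\mu'}$ is oriented so that the sector lies on its
left. For $f\in H^\infty(S_\mu^\circ)$ one sets
$f(A)=\varphi(A)^{-1}(\varphi f)(A)$, with $\varphi(z)=z(1+z)^{-2}$. The
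$H^\infty(S_\mu^\circ)$-calculus is \emph{bounded} if all these operators
belong to $L(H)$. We use the elementary rules of this calculus, and the fact
that $A^\al$ is sectorial of type $\al\om$ when $0<\al\om<\pi$; see
\cite[Chapters 2 and 3]{Haase}.

The \emph{square function space} $H_A$ is the completion of
$\{x\in H:\|x\|_A<\infty\}$ with respect to
\begin{equation}\label{sq}
\|x\|_A^2=\int_0^\infty\|\psi(tA)x\|^2\,\frac{dt}t .
\end{equation}
Up to equivalence, this norm is the same for all non-zero
$\psi\in\Psi(S_\mu^\circ)$ \cite{McY}. We take $\psi(z)=\sqrt z/(1+z)$.

Sz.-Nagy and Foia\c{s} \cite{SzNF} represent a contraction whose powers tend
strongly to zero as multiplication by $z$ on a quotient of a vector-valued
Hardy space. Yakubovich \cite{Yak,YaPa} developed a version of this model, up
to similarity, in general domains. It comes in two forms, the control model
and the observation model. In \cite{GMY}, Gal\'e, Miana and Yakubovich
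constructed both for the operator induced by $A$ on $H_A$. Their domain is any
sector $S_\tht^\circ$ with $\om<\tht<\pi$, and their characteristic function
is
\begin{equation}\label{dal}
\de_\al(z)=\frac1\al\,\frac{A^\al-z^\al}{A^\al+z^\al}
=\frac1\al\big(I-2z^\al(A^\al+z^\al)^{-1}\big),
\end{equation}
where $0<\al\tht<\pi/2$.

The proof in \cite{GMY}, the only one we know of, is organized around a Hankel
operator with symbol $\de_\al^{-1}$. Repeated use of the
Phragm\'en--Lindel\"of principle shows that $\de_\al^{-1}-\de_1^{-1}$ has a
bounded continuation to the sector, so that this operator is independent of
$\al$. The control and observation spaces are then compared by an
approximation argument, and properties of the model operators are taken from
\cite{Yak,YaPa}.

The purpose of this note is to give a simpler proof. We work with
\[
\de(z):=\frac{\sqrt A-\sqrt z}{\sqrt A+\sqrt z}=\tfrac12\,\de_{1/2}(z),
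\]
and show that every $u$ in the Hardy--Smirnov class $E^2(S_\tht^\circ;H)$ has
a unique representation
\begin{equation}\label{intro-div}
u(z)=\de(z)q(z)+\frac{2\sqrt A}{(\sqrt A+\sqrt z)^2}\,x,
\qquad q\in E^2(S_\tht^\circ;H),\quad x\in H_A .
\end{equation}
The vector $x$ is the image of $u$ under the control map, and both models can
be read off from this. The reason for the formula is that $\de$ satisfies two
algebraic identities:
\begin{gather}
(\sqrt A+\sqrt z)^2\,\de(z)=A-z \quad\text{on } D(A),\label{id1}\\
\de(z)^{-1}+2+\de(z)=4A(A-z)^{-1},\qquad z\in\partial S_\tht\setminus\{0\}.
\label{id2}
\end{gather}
The first identifies the observation model space, by an argument of Liouville
type. The second evaluates the control map. Every other $\de_\al$ differs from
$\de$ by an invertible factor. No Hankel operator, Phragm\'en--Lindel\"of
argument or result of abstract model theory is needed.

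The choice of the maps and of the functions \eqref{dal} is due to \cite{GMY},
and so are the theorems of Section \ref{s:main}, apart from a wider range of
$\al$ and the formula for the inverse of the control map. That the functions
$\de_\al$ differ by invertible factors is remarked at the very end of
\cite{GMY}, where it is not used. Our comparison of norms along rays and our
approximate identity are standard devices which also occur there. The
computation in Proposition \ref{division} corresponds to the value at one
point of the operator identity in \cite[Lemma 5.3]{GMY}. The idea of relating
a characteristic function to a transfer function by an algebraic identity,
such as \eqref{id2}, comes from \cite{Yak}.

Section \ref{s:main} contains the definitions and statements. The reduction
from $\de_\al$ to $\de$ is made in Section \ref{s:fact}, and
\eqref{intro-div} is proved in Section \ref{s:div}. The theorems are deduced
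in Section \ref{s:proofs}. Section \ref{s:final} comments on the range of
$\al$ and recovers the remaining theorem of \cite{GMY}, on the logarithmic gap
between $H$ and $H_A$.

\section{Main results}\label{s:main}

Put
\[
R:=(1+A)^{-1},\qquad T:=\sqrt A\,(1+A)^{-1}.
\]
These bounded operators are one-to-one and have dense range. For $n\ge1$ let
$H_{-n}$ be the completion of $H$ in the norm $\|T^nx\|$. Then
$H\subset H_{-1}\subset H_{-2}\subset\cdots$, and $T$ extends to a unitary map
of $H_{-1}$ onto $H$. A bounded operator commuting with $T$ extends to each
$H_{-n}$, and we keep the same symbol for the extension. As we check in Lemma
\ref{complete}, $H_A$ is naturally a subspace of $H_{-1}$.

Fix $\tht\in(\om,\pi)$ and let $\Ga=\partial S_\tht$. We write
\[
E_+:=E^2(S_\tht^\circ;H),\qquad E_-:=E^2(\CC\setminus S_\tht;H)
\]
for the $H$-valued Hardy--Smirnov classes \cite[Chapter 10]{Duren}. Through
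their boundary values, they are closed subspaces of $L^2(\Ga;H)$.

The \emph{observation map} sends $x\in H_{-1}$ to the $H$-valued function
\begin{equation}\label{defO}
\cO x(z):=\sqrt A(z-A)^{-1}x=(1+A)(z-A)^{-1}Tx,\qquad z\notin\sigma(A).
\end{equation}
Let $\cO_\tht x$ be its restriction to $\CC\setminus S_\tht$. Since
$\cO x(-1)=-Tx$, the map $\cO_\tht$ is one-to-one.

The \emph{control map} is
\[
W_\tht u:=\frac1{\pi i}\int_\Ga\sqrt A(z-A)^{-1}u(z)\,dz,\qquad u\in E_+ .
\]
The integral is taken in $H_{-1}$. In other words,
\begin{equation}\label{defW}
TW_\tht u=\frac1{\pi i}\int_\Ga k(z)u(z)\,dz,\qquad k(z):=AR(z-A)^{-1}.
\end{equation}
The resolvent identity gives
\begin{equation}\label{kernel}
k(z)=\frac{AR-A(A-z)^{-1}}{1+z}.
\end{equation}
Hence $\|k(z)\|\le C/(1+|z|)$ on $\Ga$, and $W_\tht\colon E_+\to H_{-1}$ is
bounded.

The \emph{control space} $\Hctr$ is $W_\tht E_+$, normed by
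$\inf\{\|u\|_{E_+}:W_\tht u=x\}$. The \emph{observation space} $\Hobs$ is
$\{x\in H_{-1}:\cO_\tht x\in E_-\}$, normed by $\|\cO_\tht x\|_{E_-}$. The
four theorems below contain Theorems 2.4--2.7 of \cite{GMY}.

\begin{theorem}\label{spaces}
For every $\tht\in(\om,\pi)$ one has $\Hctr=\Hobs=H_A$, with equivalent norms.
\end{theorem}

From now on we assume that
\begin{equation}\label{range}
\om<\tht<\pi,\qquad \al>0,\qquad \al(\om+\tht)<\pi .
\end{equation}
This includes the case $\al\tht<\pi/2$ treated in \cite{GMY}. By Lemma
\ref{factor} below, $\de_\al\in H^\infty(S_\tht^\circ;L(H))$ and
$\de_\al E_+$ is closed. The two model spaces are
\[
\cQ(\de_\al):=E_+/\de_\al E_+,\qquad
\cH(\de_\al):=\{v\in E_-:\ \de_\al v|_\Ga\in E_+\}.
\]
We specify the model operators $\wh M_z$ and $M_z^T$ by their graphs, which
are, respectively,
\begin{gather*}
\{([p],[zp]):\ p,\,zp\in E_+\},\\
\{(f,zf-c):\ c\in H\text{ and } f,\,zf-c\in\cH(\de_\al)\}.
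\end{gather*}
The operator to be modelled is the part $\wt A$ of $A$ in $H_A$. Since
$T^2A\subset(AR)^2$, the operator $A$ extends to a bounded map from $H_{-1}$
to $H_{-3}$. One puts $\wt Ax=Ax$ on $D(\wt A)=\{x\in H_A:Ax\in H_A\}$.

\begin{theorem}[Control model]\label{control}
Under the assumption \eqref{range}, the following hold.
\begin{itemize}
\item[(i)] $\Ker W_\tht=\de_\al E_+$.
\item[(ii)] The induced map $\wh W_\tht$ is an isomorphism of $\cQ(\de_\al)$
onto $H_A$. Its inverse is $x\mapsto[\,2\sqrt A(\sqrt A+\sqrt z)^{-2}x\,]$.
\item[(iii)] $\wh M_z$ is a well-defined, closed, densely defined operator.
Moreover, $\wh W_\tht D(\wh M_z)=D(\wt A)$ and
$\wh W_\tht\wh M_z=\wt A\,\wh W_\tht$.
\end{itemize}
\end{theorem}

\begin{theorem}[Observation model]\label{observation}
Under the assumption \eqref{range}, $\cO_\tht$ is an isomorphism of $H_A$ onto
$\cH(\de_\al)$. It maps $D(\wt A)$ onto $D(M_z^T)$, and
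$\cO_\tht\wt Ax=M_z^T\cO_\tht x$ for $x\in D(\wt A)$.
\end{theorem}

As in \cite{GMY}, the link with the $H^\infty$-calculus is provided by
McIntosh's theorem \cite{McI}, see also \cite[Theorem 7.3.1]{Haase}. It is
not used in the proofs of Theorems \ref{spaces}--\ref{observation}.

\begin{theoremM}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The $H^\infty(S_\mu^\circ)$-calculus of $A$ is bounded for every
$\mu\in(\om,\pi)$.
\item[(b)] It is bounded for some $\mu\in(\om,\pi)$.
\item[(c)] $(A^{is})_{s\in\mathbb R}$ is a $C_0$-group, and
$\|A^{is}\|\le c_\mu e^{\mu|s|}$ for every $\mu>\om$.
\item[(d)] $H_A=H$, with equivalent norms.
\end{itemize}
\end{theoremM}

\begin{theorem}\label{equiv}
Each of the following conditions is equivalent to \textup{(a)--(d)}, whether
it is required for one pair $(\tht,\al)$ satisfying \eqref{range} or for all
of them.
\begin{itemize}
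\item[(e)] $\wh W_\tht$ is an isomorphism of $\cQ(\de_\al)$ onto $H$.
\item[(f)] $\cO_\tht$ is an isomorphism of $H$ onto $\cH(\de_\al)$.
\item[(g)] $A$ is similar to the operator $\wh M_z$ on $\cQ(\de_\al)$.
\end{itemize}
\end{theorem}

\section{Factorization of the characteristic functions}\label{s:fact}

Since $\sqrt A$ is sectorial of type $\om/2<\pi/2$, the operators
\begin{equation}\label{bdd}
\sqrt z\,(\sqrt A+\sqrt z)^{-1}\quad\text{and}\quad
\sqrt A\,(\sqrt A+\sqrt z)^{-1}
\end{equation}
are holomorphic and uniformly bounded for $z\in\CC\setminus(-\infty,0]$. So is
their difference $\de(z)$. For the same reason
$\de(z)^{-1}=I+2\sqrt z(\sqrt A-\sqrt z)^{-1}$ is uniformly bounded on
$\Ga\setminus\{0\}$, and therefore $\de E_+$ is closed. Identity \eqref{id1}
is clear. Identity \eqref{id2} is obtained by multiplying
\[
I+\de(z)=2\sqrt A(\sqrt A+\sqrt z)^{-1}\quad\text{by}\quad
I+\de(z)^{-1}=2\sqrt A(\sqrt A-\sqrt z)^{-1}.
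\]

\begin{lemma}\label{factor}
Assume \eqref{range}. There exist $\mu\in(\tht,\pi)$ and an invertible element
$G$ of $H^\infty(S_\mu^\circ;L(H))$ such that $\al\de_\al=G\de=\de G$.
Consequently
\[
\de_\al E_+=\de E_+\qquad\text{and}\qquad \cH(\de_\al)=\cH(\de).
\]
\end{lemma}

\begin{proof}
Choose $\mu\in(\tht,\pi)$ and $\nu\in(\om,\pi)$ with $\al(\mu+\nu)<\pi$, and
let
\[
g(s):=\frac{\tanh(\al s/2)}{\tanh(s/4)},\qquad |\operatorname{Im}s|\le\mu+\nu .
\]
In this strip the numerator and the denominator have no poles, and each
vanishes only at $0$, to first order. Thus $g$ and $1/g$ are holomorphic, and
\[
|g(s)^{\pm1}-1|\le Ce^{-\varepsilon|\operatorname{Re}s|},
\qquad \varepsilon=\min(\al,\tfrac12).
\]
For $z\in S_\mu^\circ$ and $w\in S_\nu^\circ$ put $g_z(w)=g(\log w-\log z)$.
Then $g_z^{\pm1}-1\in\Psi(S_\nu^\circ)$. By \eqref{sect} and \eqref{DR}, the
operators $G_\pm(z):=I+(g_z^{\pm1}-1)(A)$ depend holomorphically on $z$, and
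\[
\|G_\pm(z)-I\|\le C'\int_0^\infty e^{-\varepsilon|\log(t/|z|)|}\,\frac{dt}t
=\frac{2C'}\varepsilon .
\]
They are inverse to each other because the calculus is multiplicative. Finally,
\[
\frac{w^\al-z^\al}{w^\al+z^\al}=g_z(w)\,\frac{\sqrt w-\sqrt z}{\sqrt w+\sqrt z},
\]
so $G=G_+$ is as required. The last assertion follows from $GE_+=E_+$.
\end{proof}

\section{Division in the Hardy--Smirnov class}\label{s:div}

We need three classical properties of Hardy--Smirnov classes.

\begin{itemize}
\item[(H1)] Let $\Omega$ be an open sector with vertex $0$. A holomorphic
function $f\colon\Omega\to H$ belongs to $E^2(\Omega;H)$ if and only if
$\int_0^\infty\|f(re^{i\phi})\|^2dr$ is bounded over all rays in $\Omega$. The
supremum is comparable to the square of the norm of $f$.
\item[(H2)] If $q\in E_+$, $v\in E_-$ and $\la\notin S_\tht$, then
\[
\frac1{2\pi i}\int_\Ga\frac{q(z)+v(z)}{z-\la}\,dz=-v(\la).
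\]
In particular, $E_+\cap E_-=\{0\}$.
\item[(H3)] $L^2(\Ga;H)=E_++E_-$.
\end{itemize}

For scalar functions on a half-plane, (H1) is Dzhrbashyan's description of
$H^2$; see \cite[Theorem 1]{Sed}. It passes to other sectors by rotations and
the substitution $f(z)\mapsto z^{(a-1)/2}f(z^a)$, and to $H$-valued functions
by expansion in an orthonormal basis and Fatou's lemma. Property (H2) is
Cauchy's formula \cite[Chapters 10 and 11]{Duren}.

For (H3) it is enough to consider $f$ supported on one of the two rays of
$\Ga$. Its Cauchy integral is holomorphic off this ray. By Plancherel's
theorem, it belongs to $H^2$ of the two half-planes bounded by the line through
the ray, and its jump is $f$. By (H1) and Fatou's lemma, its $L^2$ norms on all
other rays from $0$ are uniformly bounded. By (H1) again, its restrictions to
the two sides of $\Ga$ lie in $E_+$ and $E_-$, and their difference on $\Ga$
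is $f$.

\medskip
The substitution $t=1/r$ in \eqref{sq} gives
\[
\|x\|_A^2=\int_0^\infty\|\cO x(-r)\|^2\,dr .
\]
The right-hand side makes sense for all $x\in H_{-1}$. Let $X$ be the space of
those $x\in H_{-1}$ for which it is finite, with the norm $\|\cdot\|_A$. For
$x\in H_{-1}$ and $z\in\CC\setminus(-\infty,0]$ define
\[
Vx(z):=2\sqrt A(\sqrt A+\sqrt z)^{-2}x=2(1+A)(\sqrt A+\sqrt z)^{-2}Tx .
\]
By \eqref{id1},
\begin{equation}\label{VO}
Vx=-2\,\de\,\cO x\qquad\text{on }\Ga\setminus\{0\}.
\end{equation}

\begin{lemma}\label{rays}
One has $X=\Hobs$, with equivalent norms, and $V\colon X\to E_+$ is bounded.
In particular, $\cO_\tht X\subset\cH(\de)$.
\end{lemma}

\begin{proof}
With $r=|z|$,
\begin{align*}
\cO x(z)&=(r+A)(A-z)^{-1}\,\cO x(-r), && z\notin S_\tht,\\
Vx(z)&=-2(r+A)(\sqrt A+\sqrt z)^{-2}\,\cO x(-r), && z\in S_\tht^\circ .
\end{align*}
The operators in front of $\cO x(-r)$ are uniformly bounded, by \eqref{sect}
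and \eqref{bdd}. Hence (H1) shows that $\cO_\tht\colon X\to E_-$ and
$V\colon X\to E_+$ are bounded. Conversely, the negative half-axis is one of
the rays in $\CC\setminus S_\tht$, so (H1) gives
$\|x\|_A\le C\|\cO_\tht x\|_{E_-}$ whenever $\cO_\tht x\in E_-$. The last
assertion follows from \eqref{VO}.
\end{proof}

The reverse inclusion is the main point.

\begin{lemma}\label{liouville}
Every $v\in\cH(\de)$ satisfies
\begin{equation}\label{shift}
\frac{v(z)-v(-1)}{1+z}=Rv(z),
\end{equation}
and $v=\cO_\tht x$ for some $x\in X$.
\end{lemma}

\begin{proof}
By (H1), the function
\[
F(z):=\frac{v(z)-v(-1)}{1+z}-Rv(z)=\frac{(A-z)Rv(z)-v(-1)}{1+z}
\]
belongs to $E_-$. On $\Ga$, identity \eqref{id1} turns it into
\[
F(z)=\frac{(\sqrt A+\sqrt z)^2R}{1+z}\;\de(z)v(z)-\frac{v(-1)}{1+z}.
\]
The first fraction equals $(AR+2\sqrt z\,T+zR)/(1+z)$, which is bounded and
holomorphic in $S_\tht^\circ$. Since $\de v\in E_+$, we get $F\in E_+$. Thus
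$F=0$ by (H2). This is \eqref{shift}, and it also says that
\[
v(z)=(1+A)(A-z)^{-1}v(-1).
\]
By \eqref{defO}, $v=\cO_\tht x$ for the vector $x\in H_{-1}$ with $Tx=-v(-1)$.
Lemma \ref{rays} shows that $x\in X$.
\end{proof}

\begin{lemma}\label{complete}
The space $X$ is complete and continuously embedded in $H_{-1}$, and $T^2X$ is
a dense subspace of $X$. Hence $X=H_A$.
\end{lemma}

\begin{proof}
By the last two lemmas, $\cO_\tht$ is an isomorphism of $X$ onto the closed
subspace $\cH(\de)$ of $E_-$. So $X$ is complete, and
$\|Tx\|=\|\cO x(-1)\|\le C\|x\|_A$ by (H2).

If $U\in L(H)$ commutes with the resolvent of $A$, then
$\cO Ux(z)=U\cO x(z)$, so $U$ acts boundedly on $X$. The operators
$J_n=n(n+A)^{-1}A(n^{-1}+A)^{-1}$ are uniformly bounded and tend strongly to
$I$ on $H$ \cite[Proposition 2.1.1]{Haase}. By dominated convergence,
$J_nx\to x$ in $X$ for all $x\in X$. Moreover $J_n=T^2U_n$, where
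$U_n=n(1+A)^2(n+A)^{-1}(n^{-1}+A)^{-1}$ is bounded. Thus $T^2X$ is dense in
$X$. As $T^2X\subset X\cap H$, the space $X$ is the completion of $X\cap H$.
\end{proof}

We can now prove \eqref{intro-div}.

\begin{proposition}\label{division}
Every $u\in E_+$ can be written as $u=\de q+Vx$ with $q\in E_+$ and
$x\in H_A$. For any such representation, $W_\tht u=x$. In particular, the
representation is unique.
\end{proposition}

\begin{proof}
Use (H3) to write $\de^{-1}u=q+v$ on $\Ga$, with $q\in E_+$ and $v\in E_-$.
Then $\de v=u-\de q\in E_+$, that is, $v\in\cH(\de)$. By Lemma
\ref{liouville}, $v=-2\cO_\tht x$ for some $x\in H_A$, and \eqref{VO} gives
$u=\de q+Vx$.

Now take any such representation, so that $\de^{-1}u=q-2\cO x$ on $\Ga$.
Inserting \eqref{kernel} and \eqref{id2} in \eqref{defW}, we find
\[
TW_\tht u=\frac1{\pi i}\int_\Ga
\Big(AR-\tfrac12-\tfrac14\de(z)-\tfrac14\de(z)^{-1}\Big)u(z)\,\frac{dz}{1+z}.
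\]
The first three terms map $u$ into $E_+$, so by (H2) they contribute nothing.
The fourth gives, again by (H2),
\[
TW_\tht u=-\frac1{4\pi i}\int_\Ga\frac{q(z)-2\cO x(z)}{1+z}\,dz
=-\cO x(-1)=Tx. \qedhere
\]
\end{proof}

\section{Proofs of main results}\label{s:proofs}

By Lemma \ref{factor}, we may replace $\de_\al$ by $\de$ throughout. Since
$RA=I-R$ and $R$ is one-to-one on $H_{-3}$, two vectors $x,y\in H_A$ satisfy
$Ax=y$ if and only if $x=R(x+y)$. Therefore
\begin{equation}\label{graph}
\operatorname{graph}\wt A=\{(Rh,\,h-Rh):\ h\in H_A\}.
\end{equation}
The operator $\wt A$ is closed because $R$ is bounded on $H_A$. Its domain
$RH_A$ contains $R(I-R)H_A=T^2H_A$, so it is dense by Lemma \ref{complete}.

\begin{proof}[Proof of Theorem \ref{control}]
Proposition \ref{division} shows that $W_\tht$ maps $E_+$ into $H_A$, that
$\Ker W_\tht=\de E_+$, and that $W_\tht Vx=x$ for $x\in H_A$. Hence
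$\wh W_\tht$ is a bijection of $\cQ(\de)$ onto $H_A$, with inverse
$x\mapsto[Vx]$. This inverse is bounded by Lemma \ref{rays}, so it is an
isomorphism by the open mapping theorem. This proves (i) and (ii).

By \eqref{kernel}, $Rk(z)=(AR^2+k(z))/(1+z)$. Together with \eqref{defW} and
(H2), this yields
\[
W_\tht\Big(\frac u{1+z}\Big)=RW_\tht u,\qquad u\in E_+ .
\]
The functions $p$ with $p,zp\in E_+$ are exactly the functions $p=u/(1+z)$
with $u\in E_+$. For them,
\[
(W_\tht p,\,W_\tht(zp))=(Rh,\,h-Rh),\qquad h=W_\tht u .
\]
Thus $\wh W_\tht\times\wh W_\tht$ carries the set defining $\wh M_z$ onto the
graph \eqref{graph}. All the assertions in (iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{observation}]
Lemmas \ref{rays}--\ref{complete} show that $\cO_\tht\colon H_A\to\cH(\de)$ is
an isomorphism. Let $f,g\in\cH(\de)$ and $v=f+g$. The equation $zf-c=g$ reads
$(1+z)f=v+c$, which forces $c=-v(-1)$. By \eqref{shift}, it therefore holds
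for some $c$ if and only if $f=Rv$. So the graph of $M_z^T$ is
$\{(Rv,v-Rv):v\in\cH(\de)\}$. Since $\cO_\tht$ commutes with $R$, this is the
image of \eqref{graph} under $\cO_\tht\times\cO_\tht$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Lemmas \ref{rays} and \ref{complete} give $\Hobs=H_A$. The norm of $\Hctr$ is
the quotient norm of $E_+/\Ker W_\tht$, so $\Hctr=H_A$ by Theorem
\ref{control} with $\al=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
If (d) holds, then $\wt A=A$ by \eqref{graph}. Theorems \ref{control} and
\ref{observation} then give (e), (f) and (g) for all pairs $(\tht,\al)$.

If (e) holds for one pair, then $\wh W_\tht$ is an isomorphism both onto $H$
and onto $H_A$, which gives (d). If (f) holds for one pair, then (d) follows in
the same way, because $\cO_\tht$ is one-to-one on $H_{-1}$.

Finally, assume (g) and take $\mu\in(\tht,\pi)$. For $\la\notin S_\tht$, the
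resolvent $(\la-\wh M_z)^{-1}$ is induced by multiplication by $(\la-z)^{-1}$.
Formula \eqref{DR} with $\tht<\mu'<\mu$ then gives
$\psi(\wh M_z)[u]=[\psi u]$ for $\psi\in\Psi(S_\mu^\circ)$. It follows that
$f(\wh M_z)[u]=[fu]$ for all $f\in H^\infty(S_\mu^\circ)$. These operators are
bounded, so (b) holds by similarity.
\end{proof}

\section{Comments and final remarks}\label{s:final}

\noindent{\bf a.} {\it The range of $\al$.} Condition \eqref{range} cannot be
relaxed. If $H=\CC$, $A=e^{i\om}$ and $\al(\om+\tht)\ge\pi$, then $\de_\al$
has a pole at the point $e^{i(\om-\pi/\al)}$ of $S_\tht$. In
\cite[Theorem 2.7]{GMY} the restriction is printed as $\al\om<\pi/2$. We have
read it as $\al\tht<\pi/2$, the assumption under which the model spaces are
defined in that paper.

\medskip
\noindent{\bf b.} {\it The logarithmic gap.} Let $\beta>1/2$, let $n$ be a
non-zero integer, and put $f(z)=(\log z+2\pi in)^{-\beta}$. The operator
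$f(A)$ is bounded on $H$ by Nollau's estimate for the resolvent of $\log A$
\cite[Section 3.5]{Haase}, and so it extends to $H_{-1}$. Theorem 2.1 of
\cite{GMY} amounts to the following statement. Our proof of the first bound
follows \cite[Section 7]{GMY}. The second bound, obtained there by duality,
comes from the same integral.

\begin{proposition}
The maps $f(A)\colon H\to H_A$ and $f(A)\colon H_A\to H$ are bounded, and
$f(A)H$ is dense in $H_A$.
\end{proposition}

\begin{proof}
By (H1), $m(z)=f(z)/\sqrt z$ belongs to $E^2(S_\tht^\circ;\CC)$. Write
\eqref{kernel} as $k(z)=(z(z-A)^{-1}-R)/(1+z)$. Then (H2) and \eqref{DR} give
\[
\frac1{2\pi i}\int_\Ga m(z)k(z)\,dz=(\psi f)(A)=Tf(A),
\qquad \psi(z)=\frac{\sqrt z}{1+z}.
\]
For $h\in H$ this means that $W_\tht(mh)=2f(A)h$, so $\|f(A)h\|_A\le C\|h\|$
by Theorem \ref{control}. For $x\in H_A$ we have $T^2\cO x(z)=k(z)Tx$, and the
same formula gives
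\[
f(A)x=\frac1{2\pi i}\int_\Ga m(z)\,\cO x(z)\,dz .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{rays}, $f(A)x\in H$ and
$\|f(A)x\|\le C\|x\|_A$. Finally, $\psi/f\in\Psi(S_\tht^\circ)$, so
$f(A)H\supset TH\supset T^2H_A$, and the last space is dense in $H_A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Duren} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press,
New York, 1970.

\bibitem{GMY} J.~E. Gal\'e, P.~J. Miana and D.~V. Yakubovich,
\emph{$H^\infty$-functional calculus and models of Nagy--Foia\c{s} type for
sectorial operators}, Math. Ann. \textbf{351} (2011), 733--760. Statement
numbers refer to arXiv:0903.1576.

\bibitem{Haase} M. Haase, \emph{The Functional Calculus for Sectorial
Operators}, Oper. Theory Adv. Appl. 169, Birkh\"auser, Basel, 2006.

\bibitem{McI} A. McIntosh, \emph{Operators which have an $H_\infty$ functional
calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986),
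210--231.

\bibitem{McY} A. McIntosh and A. Yagi, \emph{Operators of type $\omega$ without
a bounded $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral.
Nat. Univ. \textbf{24} (1990), 159--172.

\bibitem{Sed} A.~M. Sedletskii, \emph{An equivalent definition of $H^p$ spaces
in the half-plane and some applications}, Math. USSR-Sb. \textbf{25} (1975),
69--76.

\bibitem{SzNF} B. Sz.-Nagy and C. Foia\c{s}, \emph{Harmonic Analysis of
Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{Yak} D.~V. Yakubovich, \emph{Linear-similar Sz.-Nagy--Foias model in a
domain}, St. Petersburg Math. J. \textbf{15} (2004), 289--321.

\bibitem{YaPa} D.~V. Yakubovich, \emph{Nagy--Foia\c{s} type functional models
of nondissipative operators in parabolic domains}, J. Operator Theory
\textbf{60} (2008), 3--28.

\end{thebibliography}

\end{document}
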